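# Chebyshev forms and the best rank-one approximation ratio: a proof by sampling at $d$ points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agrachev, Kozhasov and Uschmajew proved that the Chebyshev form minimizes the ratio of the uniform norm to the Bombieri norm among real binary forms of degree $d$, and they found all minimizers. We prove this theorem, with all equality cases, by computing the mean square of the form at $d$ equally spaced points. The proof uses only the binomial theorem and the orthogonality of roots of unity. The same computation gives a linear stability estimate whose constant does not depend on $d$. We also give short proofs of their theorems on cubic forms, and show that the extremal ternary cubic is unique up to scaling and orthogonal transformations.

## 1. Introduction

For forms $p=\sum p_\gamma x^\gamma$ and $q=\sum q_\gamma x^\gamma$ of degree $d$ on $\mathbb R^n$, with real or complex coefficients, put

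$$
\langle p,q\rangle=\sum_{|\gamma|=d}\binom d\gamma^{-1}p_\gamma\overline{q_\gamma},\qquad
\|p\|_B^2=\langle p,p\rangle,\qquad
\|p\|_\infty=\max_{x\in\mathbb R^n,\ |x|=1}|p(x)|.
$$

The minimum of $\|p\|_\infty/\|p\|_B$ over nonzero real forms is Qi's *best rank-one approximation ratio* for symmetric tensors [9]. Call $p$ *similar* to $q$ if $p=s\,(q\circ\rho)$ for some $s>0$ and $\rho\in O(n)$. The binary Chebyshev form is

$$
C_d(x_1,x_2)=\operatorname{Re}\,(x_1+ix_2)^d,\qquad\text{so that}\qquad C_d(\cos\theta,\sin\theta)=\cos d\theta .
$$

The main theorem of Agrachev, Kozhasov and Uschmajew is the following.

**Theorem 1** ([1, Theorem 1.1]). *Every nonzero real binary form $p$ of degree $d\ge1$ satisfies*

$$
\|p\|_\infty^2\ \ge\ 2^{1-d}\,\|p\|_B^2 .
$$

*Equality holds if and only if $p$ is similar to $C_d$, or $d=2$ and $p$ is a multiple of $x_1^2+x_2^2$.*

For $d=1$ every nonzero form is similar to $C_1$, so equality always holds. For $d=0$ both norms equal $|p|$, so every nonzero constant is a minimizer, with ratio $1$.

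### Previous work

The proof in [1] passes to the symmetric tensor of $p$. It has three ingredients.

1. Banach's theorem [2] identifies $\|p\|_\infty$ with the spectral norm of this tensor.
2. A general lower bound for the spectral norm of nonsymmetric tensors then gives the inequality. The tensors attaining this bound were characterized by Li, Nakatsukasa, Soma and Uschmajew [8].
3. The equality cases are found by showing that subtensors of an extremal tensor are extremal, and then by induction on $d$. The base case $d=3$ is analysed separately, and the inductive step splits according to the parity of $d$.

I know of no other proof of the full theorem. Later work treats related questions. Kozhasov and Tonelli-Cueto [6] estimate the ratio for all $n$ and $d$. Kozhasov, Mourrain and Parusiński [5] use the Fourier basis of binary forms to prove a different extremal property of $C_d$. Tkachev [11] studies the ratio for harmonic cubics.

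### What is new

Section 2 is a complete proof of Theorem 1 that uses none of the three ingredients above and quotes no result from the literature. It reduces the inequality to the fact that $\binom dk\ge2$ for $0<k<d$. The equality cases come from the same computation. Degree two is exceptional because $\binom21=2$.

The remaining sections are supplements and are not needed for Theorem 1. Section 3 deduces a stability estimate. Section 4 gives short proofs of the three theorems of [1] on cubics and $3\times3\times3$ tensors, and adds the equality case for ternary cubics. To my knowledge, the stability estimate and this equality case are new results.

The tools are classical. Formula (1) below is an instance of the unitary invariance of the Bombieri norm. Averaging over roots of unity to merge the two extreme coefficients of a polynomial is the idea behind the coefficient inequalities of Visser [12] and of van der Corput and Visser [3]. The first inequality in (4) is of that type. We prove both facts directly.

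## 2. Proof of Theorem 1

**The Bombieri norm in Fourier coefficients.** For $0\le k\le d$ let $\varphi_k(x)=(x_1+ix_2)^{d-k}(x_1-ix_2)^k$. Fix $y\in\mathbb R^2$ and note that

$$
2\,x\cdot y=(x_1+ix_2)(y_1-iy_2)+(x_1-ix_2)(y_1+iy_2).
$$

Regard $(x\cdot y)^d$ as a form in $x$. Two applications of the binomial theorem give

$$
p(y)=\langle p,(x\cdot y)^d\rangle,\qquad
(x\cdot y)^d=2^{-d}\sum_{k=0}^d\binom dk\,\overline{\varphi_k(y)}\,\varphi_k(x).
$$

Substituting the second formula into the first gives $p=\sum_k c_k\varphi_k$, where $c_k=2^{-d}\binom dk\langle p,\varphi_k\rangle$. Hence

$$
\|p\|_B^2=\sum_{k=0}^d\overline{c_k}\,\langle p,\varphi_k\rangle=2^d\sum_{k=0}^d\frac{|c_k|^2}{\binom dk}. \tag{1}
$$

Since $p$ is real, $c_{d-k}=\overline{c_k}$. Write $c_0=\frac a2e^{-id\alpha}$ with $a\ge0$ and $\alpha\in\mathbb R$, and put $b_k=c_ke^{i(d-2k)\alpha}$. Then

$$
f(\theta):=p\big(\cos(\alpha+\theta),\sin(\alpha+\theta)\big)=a\cos d\theta+\sum_{k=1}^{d-1}b_k\,e^{i(d-2k)\theta}. \tag{2}
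$$

**Sampling.** Evaluate (2) at the extremal points of $\cos d\theta$:

$$
v_j:=(-1)^jf(\pi j/d)=a+\sum_{k=1}^{d-1}b_k\,e^{-2\pi ijk/d},\qquad j=0,\dots,d-1. \tag{3}
$$

The $d$ vectors $(e^{-2\pi ijk/d})_{j=0}^{d-1}$, for $0\le k\le d-1$, are pairwise orthogonal and have squared length $d$. Therefore

$$
\boxed{\ \|p\|_\infty^2\ \ge\ \frac1d\sum_{j=0}^{d-1}v_j^2
\ =\ a^2+\sum_{k=1}^{d-1}|c_k|^2
\ \ge\ a^2+\sum_{k=1}^{d-1}\frac{2}{\binom dk}|c_k|^2
\ =\ 2^{1-d}\|p\|_B^2 .\ } \tag{4}
$$

The last equality is (1) with $|c_0|=|c_d|=a/2$. This proves the inequality.

**Equality.** The forms similar to $C_d$ are those whose restriction to the circle is $s\cos d(\theta-\beta)$ with $s>0$. Equivalently, they are the nonzero real forms with $c_1=\dots=c_{d-1}=0$. For such a form, both ends of (4) equal $a^2$.

If $d\ne2$, then $\binom dk>2$ for all $0<k<d$. So equality in (4) forces $c_1=\dots=c_{d-1}=0$.

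If $d=2$, then $f(\theta)=a\cos2\theta+c_1$ with $c_1$ real, and the two ends of (4) are $(a+|c_1|)^2$ and $a^2+c_1^2$. They agree exactly when $c_1=0$ or $a=0$. In the first case $p$ is similar to $C_2$. In the second case $p=c_1(x_1^2+x_2^2)$. $\qquad\blacksquare$

## 3. Stability

Let $H_d$ be the real plane spanned by the real and imaginary parts of $(x_1+ix_2)^d$. Its nonzero elements are exactly the forms similar to $C_d$.

**Theorem 2.** *Let $p$ be a nonzero real binary form of degree $d\ge3$, and let $\delta=\min_{h\in H_d}\|p-h\|_B/\|p\|_B$. Then*

$$
2^{d-1}\frac{\|p\|_\infty^2}{\|p\|_B^2}\ \ge\ 1+\max\Big\{\frac\delta4,\ \frac{d-2}{2}\,\delta^2\Big\}.
$$

*Proof.* Scale $p$ so that $\|p\|_B^2=2^{d-1}$, and keep the notation of Section 2. Put $M=\|p\|_\infty$ and $V=\sum_{k=1}^{d-1}|c_k|^2$. By (1), the element of $H_d$ nearest to $p$ is $h=c_0\varphi_0+c_d\varphi_d$, and

$$
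a^2+\delta^2=1,\qquad \delta^2=\sum_{k=1}^{d-1}\frac{2|c_k|^2}{\binom dk}\le\frac{2V}d .
$$

Thus (4) gives

$$
M^2\ \ge\ a^2+V\ \ge\ 1+\tfrac{d-2}2\,\delta^2\ \ge\ 1+\tfrac12\delta^2. \tag{5}
$$

By (3) and (4), the $d$ nonnegative numbers $M-v_j$ have mean $M-a$ and variance $V$. The sum of their squares is at most the square of their sum, so

$$
d\big((M-a)^2+V\big)\le d^2(M-a)^2 .
$$

It follows that $M-a\ge\sqrt{V/(d-1)}\ge\delta/\sqrt2$, and hence

$$
M^2\ \ge\ 1+\sqrt2\,a\delta-\tfrac12\delta^2. \tag{6}
$$

Add (6) to three times (5). Since $a+\delta\ge1$, we obtain $4M^2\ge4+\delta(\delta+\sqrt2\,a)\ge4+\delta$. $\qquad\blacksquare$

For fixed $d$, the linear order in $\delta$ is optimal as $\delta\to0$. Indeed, $\|q\|_\infty\le\|q\|_B$ for every form $q$ by the Cauchy–Schwarz inequality. Therefore $M\le\|h\|_\infty+\|p-h\|_B\le1+2^{(d-1)/2}\delta$.

## 4. Cubic forms

This section is independent of Sections 2 and 3. For $(t,y)\in\mathbb R\times\mathbb R^{n-1}$, the cubic Chebyshev form is

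$$
C_{3,n}(t,y)=t^3-3t|y|^2 .
$$

On the unit sphere it equals $4t^3-3t$, so $\|C_{3,n}\|_\infty=1$. From the coefficients, $\|C_{3,n}\|_B^2=3n-2$.

We regard a real $n\times n\times n$ tensor $A$ as a trilinear form, and write $A_w$ for the matrix of $A(\cdot,\cdot,w)$. The spectral norm $\|A\|_\sigma$ is the maximum of $A(u,v,w)$ over unit vectors. The Frobenius norm $\|A\|_F$ is the Euclidean norm of the entries. Both norms are orthogonally invariant. If $A$ is symmetric and $p(x)=A(x,x,x)$, then $\|p\|_B=\|A\|_F$.

The *orthogonal rank* of $A$ is the least $r$ such that $A=Y_1+\dots+Y_r$ with pairwise orthogonal rank-one tensors $Y_l$. In such a sum, $\|Y_l\|_F=\langle A,Y_l\rangle_F/\|Y_l\|_F\le\|A\|_\sigma$. Consequently

$$
\|A\|_F^2\le r\,\|A\|_\sigma^2. \tag{7}
$$

Call a triple of unit vectors $(u,v,w)$ *maximizing* if $A(u,v,w)=\|A\|_\sigma$. For such a triple, the equality case of the Cauchy–Schwarz inequality gives

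$$
A(u,v,z)=\|A\|_\sigma\,(w\cdot z)\qquad\text{for all }z\in\mathbb R^n. \tag{8}
$$

We need the cubic case of Banach's theorem [2]. For completeness we recall the well-known proof by bisection.

**Lemma 3.** *If $A$ is symmetric and $p(x)=A(x,x,x)$, then $\|A\|_\sigma=\|p\|_\infty$.*

*Proof.* Clearly $\|p\|_\infty\le N:=\|A\|_\sigma$. Every matrix $A_w$ is symmetric, so by the spectral theorem there is a maximizing triple of the form $(v,v,w)$. Choose one in which the angle between $v$ and $w$ is smallest. This angle is at most $\pi/2$, because $v$ can be replaced by $-v$.

By (8) and symmetry, $A_vv=Nw$ and $A_vw=Nv$. So the bisector $m=(v+w)/|v+w|$ satisfies $A_vm=Nm$. Thus $(m,m,v)$ is a maximizing triple with half the angle. The angle must therefore be zero, and $p(v)=N$. $\qquad\blacksquare$

### 4.1. Three variables

**Theorem 4.**

**(a)** *The maximal orthogonal rank of a real $3\times3\times3$ tensor is $7$. Every such tensor satisfies $\|A\|_F^2\le7\|A\|_\sigma^2$, and the constant is sharp.*

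**(b)** *Every nonzero real ternary cubic satisfies $\|p\|_B^2\le7\|p\|_\infty^2$. Equality holds if and only if $p$ is similar to $C_{3,3}$.*

Apart from the "only if" in (b), these are Theorems 1.2 and 1.5 and Corollary 1.6 of [1], which settled a conjecture of Kühn and Peetre [7]. The proof there uses a simultaneous block triangularization of two slices, due to Kong and Meng [4]. We use only that the determinant in odd dimension is an odd function. This is a familiar way to find one singular slice (see [10, Theorem 4.5]), and we apply it twice.

*Proof.* (a) The function $u\mapsto\det A_u$ is continuous and odd, so it has a zero on every great circle. Choose a unit vector $u_1$ with $\det A_{u_1}=0$. Then choose a unit vector $u_2\perp u_1$ with $\det A_{u_2}=0$. Complete these to an orthonormal basis $u_1,u_2,u_3$, so that

$$
A=A_{u_1}\otimes u_1+A_{u_2}\otimes u_2+A_{u_3}\otimes u_3 .
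$$

The singular value decompositions of the three matrices express $A$ as a sum of at most $2+2+3=7$ pairwise orthogonal rank-one tensors. The inequality now follows from (7).

The symmetric tensor of $C_{3,3}$ has $\|A\|_F^2=7$, and $\|A\|_\sigma=1$ by Lemma 3. It therefore attains equality, and by (7) its orthogonal rank is at least $7$.

(b) The inequality follows from (a) and Lemma 3, and forms similar to $C_{3,3}$ attain equality.

Conversely, suppose that $p$ attains equality. Scale its symmetric tensor so that $\|A\|_\sigma=1$ and $\|A\|_F^2=7$. The singular values in (a) are at most $1$, at most seven of them are nonzero, and their squares sum to $7$. So all seven equal $1$. In particular, for $e=u_3$ the symmetric matrix $A_e$ has only eigenvalues $\pm1$. Replacing $e$ by $-e$ if necessary, we may assume that its $(-1)$-eigenspace $E$ has dimension at least two.

For each unit vector $x\in E$ the triple $(x,x,-e)$ is maximizing, so (8) gives $A(x,x,z)=-e\cdot z$. By polarization,

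$$
A(x,y,z)=-(x\cdot y)(e\cdot z)\qquad(x,y\in E,\ z\in\mathbb R^3). \tag{9}
$$

Given $y\in E$, choose a unit vector $x\in E$ orthogonal to $y$. Then (9) gives

$$
-e\cdot y=A(x,x,y)=A(x,y,x)=0 .
$$

Hence $E=e^\perp$, and so $A_ee=e$. Together with (9), this yields $p(te+y)=t^3-3t|y|^2$ for all $t\in\mathbb R$ and $y\perp e$. $\qquad\blacksquare$

### 4.2. Local minimality in every dimension

The proof of the next theorem in [1] uses a family of decompositions of $C_{3,n}$ into cubes, the tangent space of its orbit, and a transversality argument. We instead put $p$ in normal form and evaluate it at the maximum points of $C_{3,n}$.

**Theorem 5** ([1, Theorem 1.3]). *Let $n\ge2$. Every real cubic form $p$ on $\mathbb R^n$ that is sufficiently close to $C_{3,n}$ satisfies $\|p\|_B^2\le(3n-2)\|p\|_\infty^2$.*

*Proof.* The point $(t,y)=(1,0)$ is a strict local maximum of $C_{3,n}$ on the sphere. So, as $p\to C_{3,n}$, the restriction of $p$ to the sphere has a local maximum at a point tending to $(1,0)$. Apply a rotation tending to the identity and a scaling tending to $1$. We may then assume that $\|p\|_\infty=1$ and that $(1,0)$ is a critical point of $p$ on the sphere. Thus $p$ has no terms $t^2y_i$, and

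$$
p(t,y)=a\,t^3-3t\;y^{T}(I-R)\,y+q(y).
$$

Here $|a|\le1$, $q$ is a cubic form in $y$, and $R$ is a symmetric matrix that tends to $0$.

For a unit vector $y$ we have

$$
8\ \ge\ 8\,p\big(-\tfrac12,\pm\tfrac{\sqrt3}2y\big)\ =\ 9-a-9\,y^TRy\pm3\sqrt3\,q(y).
$$

Since $a\le1$, it follows that $|q(y)|\le\sqrt3\,y^TRy$. In particular $R$ is positive semidefinite. With $\tau=\operatorname{tr}R\ge0$, we get $\|R\|_F\le\tau$ and $\|q\|_\infty\le\sqrt3\,\tau$. By equivalence of norms, $\|q\|_B^2\le K\tau^2$ for a constant $K$ depending only on $n$. Therefore

$$
\|p\|_B^2=a^2+3\|I-R\|_F^2+\|q\|_B^2\ \le\ 3n-2-6\tau+(3+K)\tau^2 .
$$

This is at most $3n-2$ as soon as $\tau\le6/(3+K)$. $\qquad\blacksquare$
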